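# Entropic convergence and low-friction instability of the Adaptive Biasing Force method for the kinetic Langevin diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of the Adaptive Biasing Force (ABF) method driven by the kinetic Langevin diffusion. For the overdamped diffusion, exponential convergence was proven by Lelièvre, Rousset and Stoltz in 2008. We show that the validity of this result in the kinetic case depends on the friction. Above an explicit threshold, the relative entropy decays exponentially, at a rate which does not depend on the free energy barriers. At low friction the result is false: for a smooth potential on a two-dimensional torus, the equilibrium is non-linearly unstable. If the mean force is also conditioned on the velocity of the reaction coordinate, convergence holds at every friction. The bounds allow for errors in the estimation of the force and have no explicit dependence on the dimension.

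## 1 Overview

Let $V$ be a smooth potential on $\mathbb T_z\times\mathbb T_y$, where $\mathbb T_z=(\mathbb R/\ell\mathbb Z)^m$ and $\mathbb T_y$ is a flat torus of dimension $n$. In a position $q=(z,y)$, the variable $z$ is the reaction coordinate. The free energy and the conditional Gibbs measures are
$$A(z)=-\ln\int e^{-V(z,y)}\,dy,\qquad \mu_z(dy)=e^{A(z)-V(z,y)}\,dy,$$
so that $\nabla A(z)=\int\nabla_zV\,d\mu_z$. The ABF method [7, 9] computes $\nabla A$ while removing the barriers of $A$. It adds to the dynamics the current estimate of this mean force, namely $\mathbb E[\nabla_zV(q_t)\,|\,z_t]$.

For the overdamped diffusion, Lelièvre, Rousset and Stoltz [16] proved that this non-linear process converges exponentially fast in relative entropy. Their rate is governed by the log-Sobolev constants of the $\mu_z$ and by the size of $\mathbb T_z$. The proof rests on the fact that the law of $z_t$ solves the heat equation.

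Molecular simulations, however, use the kinetic Langevin diffusion, for which this structure is lost. The bias cancels the force on average given $z_t$, but not given $z_t$ and its velocity, so no marginal evolves autonomously. To our knowledge, whether the theorem of [16] holds for the kinetic process has remained open. The closest result is that of Lelièvre, Lin and Monmarché [15]. They prove exponential convergence for a different kinetic scheme, based on an adaptive biasing potential, by interpreting it as the descent of a functional. Their argument does not cover ABF.

We answer the question as follows.

- Above an explicit friction threshold, the theorem of [16] holds (Theorem 2(a)).
- Without a lower bound on the friction, it fails (Theorem 3).
- It holds at every friction if the force is conditioned on the reaction coordinate together with its velocity (Theorem 2(b)).

The convergence proof follows the scheme used by Monmarché and Schuh [19] for mean-field kinetic samplers, which builds on [6, 22]. One first proves an approximate dissipation inequality for an entropy modified by a twisted Fisher information. A log-Sobolev inequality then closes the estimate, and the errors are carried along as a defect.

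Two changes are needed here. We twist only in the unbiased directions, so that the conditional expectation is never differentiated. We also add, with a large weight, the entropy of the reaction coordinate and its velocity. The force acting on this marginal turns out to be controlled by the Fisher information in velocity, which is exactly what friction dissipates.

Section 2 states the results, which are discussed in Section 3 and illustrated in Section 4. Convergence is proven in Section 5, instability in Section 6, and well-posedness in Appendix A.

## 2 Settings and results

### 2.1 The process

Write $p=(v,w)\in\mathbb R^m\times\mathbb R^n$ for the velocities of $(z,y)$. Let $\Xi$ stand either for $z$ or for $(z,v)$. Given a friction $\gamma>0$ and a bounded measurable bias $B_t(\Xi)\in\mathbb R^m$, consider
$$\begin{aligned}dq_t&=p_t\,dt,\\ dv_t&=\big(-\nabla_zV(q_t)+B_t(\Xi_t)-\gamma v_t\big)dt+\sqrt{2\gamma}\,dW^v_t,\\ dw_t&=\big(-\nabla_yV(q_t)-\gamma w_t\big)dt+\sqrt{2\gamma}\,dW_t^w.\end{aligned}\tag{1}$$
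By Girsanov's theorem, (1) has a unique weak solution. Let $\nu_t$ be its law at time $t$. The bias is *self-consistent* if, for almost every $t$,
$$B_t(\Xi_t)=\mathbb E[\nabla_zV(q_t)\,|\,\Xi_t].\tag{2}$$
The *ABF process* is (1)–(2) with $\Xi=z$. We call the case $\Xi=(z,v)$ the *phase-space ABF process*. Both admit the equilibrium
$$\nu_\infty\propto\exp\big(-U(q)-|p|^2/2\big),\qquad U=V-A,$$
for which $z$ is uniform and $B=\nabla A$.

**Proposition 1.** *For every initial law and either choice of $\Xi$, (1)–(2) has a global weak solution, unique in law.*

### 2.2 General assumptions

We write $\mathcal H$ and $\mathcal I$ for the relative entropy and Fisher information. A measure $\mu$ satisfies a log-Sobolev inequality (LSI) with constant $\rho$ if $2\rho\,\mathcal H(\cdot|\mu)\le\mathcal I(\cdot|\mu)$. The uniform measure on $\mathbb T_z$ satisfies one with $\rho_0=4\pi^2/\ell^2$, and the standard Gaussian measure $\mathcal N$ with constant $1$, see [2].

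**Assumption 1.** *There are $K\ge0$ and $L\ge\rho>0$ such that:*

1. *every $\mu_z$ satisfies an LSI with constant $\rho$;*
2. *$|\nabla_zV(z,y)-\nabla_zV(z,y')|\le K$ for all $z,y,y'$;*
3. *the matrix $\nabla_y\nabla_qV$ has operator norm at most $L$.*

Such constants exist for every smooth $V$. They do not change when a function of $z$ is added to $V$, so they do not see the free energy barriers. Set
$$\sigma^2=\max(\gamma^2,L),\qquad r=\min\Big(\frac{\gamma\rho}{\sigma^2},\frac{\rho_0}{\gamma}\Big),\qquad \Lambda=1+\frac{8K^2\sigma^2}{\rho\gamma^2}.$$
Note that $r\le\gamma$. For $\nu=e^u\nu_\infty$, define the partial twisted Fisher information
$$\mathcal J(\nu)=\int\big|\nabla_wu+\sigma^{-1}\nabla_yu\big|^2d\nu .$$

### 2.3 Main results

The first result applies to any bias. Its lack of self-consistency is measured by
$$\varepsilon_t^2=\mathbb E\,\big|B_t(\Xi_t)-\mathbb E[\nabla_zV(q_t)\,|\,\Xi_t]\big|^2 .$$

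**Theorem 2.** *Under Assumption 1, suppose that $\mathcal I(\nu_0|\nu_\infty)<\infty$ and that one of the following holds:*

*(a) $\Xi=z$ and*
$$\rho\gamma^4\ge 8K^4\max(\gamma^2,L);\tag{3}$$

*(b) $\Xi=(z,v)$, with any $\gamma>0$.*

*Then, with $c=1/4000$, for all $t\ge0$,*
$$\mathcal H(\nu_t|\nu_\infty)\le e^{-crt}\big[4\Lambda\,\mathcal H(\nu_0|\nu_\infty)+\mathcal J(\nu_0)\big]+\frac{4\Lambda}{\gamma}\int_0^te^{-cr(t-s)}\varepsilon_s^2\,ds.\tag{4}$$

Under (2) the last term vanishes. The bias then converges as well, since Pinsker's inequality and the chain rule for entropy give
$$\mathbb E\big|\mathbb E[\nabla_zV(q_t)|\Xi_t]-\nabla A(z_t)\big|^2\le \tfrac12K^2\,\mathcal H(\nu_t|\nu_\infty).$$

The second result shows that (3) cannot be dropped. On $(\mathbb R/2\pi R\mathbb Z)^2$, let
$$V(z,y)=\frac{R^2}{5}\Big(1-\cos\frac{y-2z}{R}\Big).\tag{5}$$

**Theorem 3.** *There are $R_0,\gamma_0>0$ such that, for all $R\ge R_0$ and $\gamma\in(0,\gamma_0]$, there is $\varepsilon_0>0$ with the following property. For every $\delta>0$, there is a smooth law $\nu_0$ with $\mathcal H(\nu_0|\nu_\infty)\le\delta^2$ and $\mathcal J(\nu_0)=0$ such that the ABF process for (5) satisfies, at some time $t$,*
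$$\mathrm{TV}(\nu_t,\nu_\infty)\ge\varepsilon_0,\qquad\mathbb E|B_t(z_t)-\nabla A(z_t)|\ge\varepsilon_0 .$$

Thus no bound of the form (4) holds for this process, whatever the constants.

## 3 Discussion

### 3.1 The friction condition and the rate

For any given $V$, condition (3) holds above a threshold which is polynomial in $K$, $L$ and $1/\rho$. For any given $\gamma$, it holds if the coupling $K$ is small enough.

When $\gamma^2\ge L$, the rate is $r=\min(\rho,\rho_0)/\gamma$. Up to a constant, this is the rate of [16] on the overdamped time scale. The term $\rho_0/\gamma$ cannot be improved: for $V=0$ and Gaussian initial velocities, the first Fourier mode of the law of $z_t$ decays like $e^{-\rho_0t/\gamma}$.

We do not identify the optimal threshold. Theorem 3 is an instability result, and it does not describe solutions after they leave the neighborhood of $\nu_\infty$. As in [16], the conditional expectation is taken under the exact law, which corresponds to infinitely many replicas. Errors such as the smoothing of the estimator enter (4) through $\varepsilon_t$.

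### 3.2 Related works

**Adaptive biasing methods.** In the overdamped case, well-posedness and particle approximation of ABF are treated in [12]. The analysis of [16] is extended to projected biases in [1] and to non-conservative forces in [17]. Biasing potentials built from time averages are studied in [3]. The splitting of the entropy into marginal and conditional parts, which we also use, comes from [16].

**Non-linear kinetic Langevin diffusions.** Villani's modified entropy [22] is applied in [8, 19] to interactions deriving from an energy that is smooth in the measure. The force (2) is not of this type. Kinetic equations with conditional expectations appear in [4]. Our proof of Proposition 1 adapts the entropy fixed-point argument of [13], and Lemma 6 uses the coupling by change of measure of [10].

**Kinetic instabilities.** The linear analysis of Section 6 is in the spirit of Penrose's criterion [21]. The passage to non-linear instability follows the bootstrap principle of Guo and Strauss [11].

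## 4 Examples

### 4.1 High barriers in high dimension

Let $V(z,y)=V_0(z)+\sum_{i=1}^nV_1(y_i)+V_2(z,y_1)$. By tensorization and bounded perturbation of the LSI, Assumption 1 holds with constants depending only on $V_1$ and $V_2$. The threshold (3) and the rate in (4) are therefore independent of $n$ and of $V_0$.

### 4.2 Non-linear reaction coordinates

For a smooth angle $\xi:\mathbb T_y\to\mathbb R/2\pi\mathbb Z$, the extended-system ABF method [18] couples $\xi(y)$ to an auxiliary variable $z$ by a spring. With a periodic spring,
$$V(z,y)=V_0(y)+a\big(1-\cos(z-\xi(y))\big),\qquad a>0.$$
Theorem 2 applies with $K=2a$, with $\rho$ the LSI constant of the restrained measures $\mu_z$, and with any
$$L\ge\max\Big(\rho,\ \|\nabla^2V_0\|_\infty+a\big(\|\nabla\xi\|_\infty+\|\nabla\xi\|_\infty^2+\|\nabla^2\xi\|_\infty\big)\Big).$$

## 5 Proof of the convergence result

Until the last step of this section, we assume that $B$ and $\nu_0/\nu_\infty$ are smooth and bounded with bounded derivatives, and that $\nu_0/\nu_\infty$ is bounded away from zero. Set
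$$F=\nabla_zU,\qquad b=B-\nabla A,$$
so that $\int F\,d\mu_z=0$. The density $h=\nu_t/\nu_\infty$ solves
$$\partial_th=-p\cdot\nabla_qh+\nabla U\cdot\nabla_ph-b\cdot\nabla_vh+\gamma(\Delta_ph-p\cdot\nabla_ph)+(b\cdot v-\operatorname{div}_vb)\,h .\tag{6}$$
The drift has bounded derivatives, and the zeroth-order coefficient and its derivatives grow at most linearly in $p$. By the Feynman–Kac formula, $h$, $1/h$ and their derivatives are therefore bounded by $Ce^{C|p|}$, locally uniformly in time. Since $\nu_\infty$ is Gaussian in $p$, this justifies the differentiations and integrations by parts below.

Let $g_t$ and $g_\infty$ be the $(z,v)$-marginals of $\nu_t$ and $\nu_\infty$. Put $u=\ln h$ and $\bar u=\ln(g_t/g_\infty)$. Norms $\|\cdot\|$ and conditional expectations are taken under $\nu_t$. We write
$$H=\mathcal H(\nu_t|\nu_\infty),\qquad\bar H=\mathcal H(g_t|g_\infty),\qquad J=\mathcal J(\nu_t),$$
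$$I_p=\|\nabla_pu\|^2,\qquad \bar I=\|\nabla_v\bar u\|^2,\qquad D=I_p+J .$$
The modified entropy is
$$\mathcal L=H+\Lambda\bar H+\frac{\gamma}{8\sigma}J .$$
Integrating out $(y,w)$ shows that $g_t$ solves the kinetic Fokker–Planck equation with force
$$f=b-\mathbb E[F|z,v].$$

**Lemma 4.** *Under the assumptions of Theorem 2,*
$$\mathcal L\le2\Lambda\bar H+\frac{2\sigma^2}{\rho}D,\tag{7}$$
$$\|b\|^2\le\frac{K^2\sigma^2}{\rho}D+2\varepsilon_t^2,\tag{8}$$
$$\Lambda\|f\|^2\le\frac34\gamma^2I_p+2\Lambda\varepsilon_t^2.\tag{9}$$

*Proof.* By the chain rule, $H=\bar H+H_y+H_w$, where
$$H_y=\mathbb E\,\mathcal H\big(\nu_t(dy|z,v)\,\big|\,\mu_z\big),\qquad H_w=\mathbb E\,\mathcal H\big(\nu_t(dw|q,v)\,\big|\,\mathcal N\big).$$
We have $\nabla_y\ln(\nu_t(y|z,v)/\mu_z(y))=\mathbb E[\nabla_yu|z,v,y]$. Hence the LSI and Jensen's inequality give
$$H_y\le\frac{\|\nabla_yu\|^2}{2\rho}\le\frac{\sigma^2}{\rho}D.$$
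Similarly $H_w\le I_p/2$. Since $\Lambda\ge1$ and $\sigma^2\ge\rho$, (7) follows.

By Assumption 1.2 and Pinsker's inequality, for any laws $\mu,\mu'$ on $\mathbb T_y$,
$$\Big|\int F(z,\cdot)\,d(\mu-\mu')\Big|^2\le\frac{K^2}2\mathcal H(\mu|\mu').\tag{10}$$
Therefore $\|\mathbb E[F|\Xi]\|^2\le\|\mathbb E[F|z,v]\|^2\le K^2H_y/2$. Since $\|b-\mathbb E[F|\Xi]\|=\varepsilon_t$, this gives (8).

Next, $\|f\|^2\le2\|e\|^2+2\varepsilon_t^2$ with $e=\mathbb E[F|\Xi]-\mathbb E[F|z,v]$. In case (b), $e=0$ and (9) holds. In case (a), (10) gives
$$\|e\|^2\le\frac{K^2}2\,\mathbb E\,\mathcal H\big(\nu_t(dy|z,v)\,\big|\,\nu_t(dy|z)\big).$$
The expectation is the mutual information of $y$ and $v$ given $z$. By symmetry, it equals
$$\mathbb E\,\mathcal H\big(\nu_t(dv|z,y)\,\big|\,\mathcal N\big)-\mathbb E\,\mathcal H\big(\nu_t(dv|z)\,\big|\,\mathcal N\big)\le I_p/2 .$$
So $\|e\|^2\le K^2I_p/4$. Finally, (3) and $\rho\le\sigma^2$ imply $K^2\le\gamma^2/2$ and $(\Lambda-1)K^2\le\gamma^2$. Hence $\Lambda K^2\le3\gamma^2/2$, which proves (9). ∎

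**Proposition 5.** *Under the assumptions of Theorem 2,*
$$\frac{d\mathcal L}{dt}\le-\frac{\gamma}{16}D+\frac{2\Lambda}{\gamma}\varepsilon_t^2 .\tag{11}$$

*Proof.* The function $b$ depends only on $(z,v)$, and $\mathbb E[\nabla_vu|z,v]=\nabla_v\bar u$. Thus
$$\frac{dH}{dt}=-\gamma I_p+\int b\cdot\nabla_v\bar u\,dg_t\le-\gamma I_p+\frac{\Lambda\gamma}2\bar I+\frac{\|b\|^2}{2\Lambda\gamma}.$$
By (8) and the definition of $\Lambda$,
$$\frac{dH}{dt}\le-\gamma I_p+\frac{\Lambda\gamma}2\bar I+\frac{\gamma}{16}D+\frac{\varepsilon_t^2}{\gamma}.\tag{12}$$
For the marginal, $d\bar H/dt=-\gamma\bar I+\int f\cdot\nabla_v\bar u\,dg_t\le-\gamma\bar I/2+\|f\|^2/(2\gamma)$. By (9),
$$\Lambda\frac{d\bar H}{dt}\le-\frac{\Lambda\gamma}2\bar I+\frac{3\gamma}8I_p+\frac{\Lambda\varepsilon_t^2}{\gamma}.\tag{13}$$

It remains to treat $J=\|\psi\|^2$, where $\psi=\nabla_wu+\sigma^{-1}\nabla_yu$. Divide (6) by $h$ and apply $\nabla_w+\sigma^{-1}\nabla_y$. Since $b$ depends neither on $y$ nor on $w$, no derivative of $b$ remains, and $\partial_t\psi=\mathcal A\psi+S$ with
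$$\mathcal A=-p\cdot\nabla_q+\nabla U\cdot\nabla_p-b\cdot\nabla_v+\gamma\big(\Delta_p+(2\nabla_pu-p)\cdot\nabla_p\big),$$
$$S=-\nabla_yu-\gamma\nabla_wu+\sigma^{-1}(\nabla_y\nabla_qV)\nabla_pu .$$
Using $\nabla_yu=\sigma(\psi-\nabla_wu)$, $\gamma\le\sigma$ and $L\le\sigma^2$, we get $|S+\sigma\psi|\le2\sigma|\nabla_pu|$.

Let $\mathcal G$ be the generator of (1). Then
$$\mathcal A+\mathcal G=2\gamma\big(\Delta_p+(\nabla_pu-p)\cdot\nabla_p\big),$$
and this operator integrates to zero against $\nu_t$. Also $2\psi\cdot\mathcal A\psi=\mathcal A|\psi|^2-2\gamma|\nabla_p\psi|^2$. Therefore
$$\frac{dJ}{dt}=-2\gamma\|\nabla_p\psi\|^2+2\int\psi\cdot S\,d\nu_t\le-2\sigma J+4\sigma\sqrt{JI_p}\le-\sigma J+4\sigma I_p .$$
Multiplying by $\gamma/(8\sigma)$ and adding (12) and (13) gives (11). ∎

The dissipation $D$ contains no derivative in $z$, so it does not control $\bar H$. The next lemma fills this gap without using any regularity of $f$.

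**Lemma 6.** *If $\tau\ge8/\gamma$, then*
$$\bar H(t+\tau)\le\frac6\tau\Big(\frac\gamma{\rho_0}+\frac1\gamma\Big)\bar H(t)+\frac1{2\gamma}\int_t^{t+\tau}\|f_s\|^2ds .$$

*Proof.* Take $t=0$. By the mimicking theorem [5, Corollary 3.7], an Itô process has the same one-time marginals as some weak solution of the SDE whose coefficients are the conditional expectations of its own, given its current state. So $g_s$ is the law of a weak solution $(z_s,v_s)$ of
$$dz_s=v_s\,ds,\qquad dv_s=\big(f_s(z_s,v_s)-\gamma v_s\big)ds+\sqrt{2\gamma}\,dW_s.$$

For the metric $\rho_0|dz|^2+|dv|^2$, the measure $g_\infty$ satisfies an LSI with constant $1$, hence Talagrand's inequality [20]. We can therefore choose $(\Delta z,\Delta v)$, conditionally independent of the trajectory given $(z_0,v_0)$, such that
$$(z_0+\Delta z,v_0+\Delta v)\sim g_\infty,\qquad\mathbb E\big[\rho_0|\Delta z|^2+|\Delta v|^2\big]\le2\bar H(0).$$

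Let $\chi\in L^2([0,\tau];\mathbb R^m)$ have minimal norm subject to
$$\int_0^\tau\chi_s\,ds=-(\gamma\Delta z+\Delta v),\qquad\int_0^\tau e^{-\gamma(\tau-s)}\chi_s\,ds=-e^{-\gamma\tau}\Delta v .$$
The squared cosine between $1$ and $e^{-\gamma(\tau-s)}$ in $L^2([0,\tau])$ is at most $2/(\gamma\tau)\le1/4$. Hence
$$\int_0^\tau|\chi|^2\le\frac{2|\gamma\Delta z+\Delta v|^2}{\tau}+\frac{4\gamma|\Delta v|^2}{e^{2\gamma\tau}-1}\le\frac6\tau\big(\gamma^2|\Delta z|^2+|\Delta v|^2\big).$$

The solution of $\zeta''+\gamma\zeta'=\chi$ started from $(\Delta z,\Delta v)$ satisfies $\zeta_\tau=\zeta'_\tau=0$. So $(z_s+\zeta_s,v_s+\zeta_s')$ starts from $g_\infty$, ends with law $g_\tau$, and is driven by the adapted force $f_s(z_s,v_s)+\chi_s$. Without force, $g_\infty$ is invariant. Girsanov's theorem and the data processing inequality give
$$\bar H(\tau)\le\frac1{4\gamma}\,\mathbb E\int_0^\tau|f_s+\chi_s|^2ds,$$
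and the claim follows. ∎

*Proof of Theorem 2.* Let $T=48/r$. Fix $t\ge0$ and set
$$Q=\frac\gamma{16}\int_t^{t+2T}D,\qquad E=\frac\Lambda\gamma\int_t^{t+2T}\varepsilon_s^2\,ds .$$
By (11), $Q\le\mathcal L(t)-\mathcal L(t+2T)+2E$.

Choose $s\in[t+T,t+2T]$ with $D(s)\le16Q/(\gamma T)$. Then $2\sigma^2D(s)/\rho\le4Q$. Since $\gamma/\rho_0+1/\gamma\le2/r$, Lemma 6 with $\tau=s-t$ and (9) yield
$$2\Lambda\bar H(s)\le\tfrac12\mathcal L(t)+12Q+2E.$$
Using (11) on $[s,t+2T]$ and then (7),
$$\mathcal L(t+2T)\le\mathcal L(s)+2E\le\tfrac12\mathcal L(t)+16Q+4E .$$
Inserting the bound on $Q$,
$$\mathcal L(t+2T)\le\tfrac{33}{34}\mathcal L(t)+3E .$$
We iterate this inequality and use (11) on the last incomplete interval. As $\ln(34/33)/96\ge c$,
$$\mathcal L(t)\le2e^{-crt}\mathcal L(0)+\frac{4\Lambda}\gamma\int_0^te^{-cr(t-s)}\varepsilon_s^2\,ds .$$
Since $H\le\mathcal L\le2\Lambda H+J/8$, this proves (4) in the smooth case.

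In general, fix $t$. Choose uniformly bounded, smooth, compactly supported biases $B^j$ converging to $B$ in $L^2(ds\,d\nu_s)$ on $[0,t]$. Choose $\varphi_j\in C_c^\infty$ converging to $\sqrt{\nu_0/\nu_\infty}$ in $H^1(\nu_\infty)$, and let $\nu_0^j\propto(\varphi_j^2+1/j)\nu_\infty$. Then $\mathcal J(\nu_0^j)\to\mathcal J(\nu_0)$. The initial entropies converge too, because $\nu_\infty$ satisfies some LSI.

By Girsanov's theorem and Pinsker's inequality, the path laws converge in total variation. With Lemma 9 below, this implies that the corresponding errors $\varepsilon^j$ converge to $\varepsilon$ in $L^2([0,t])$. Lower semicontinuity of the entropy concludes the proof. ∎

## 6 Instability at low friction

Let $V$ be given by (5), and set $\omega=y-2z$. The free energy is constant, so $b=B$, and $F=-\frac{2R}5\sin(\omega/R)$.

In this section, $\mathbf E$ denotes expectation for the stationary process (1) with $B=0$. For this process $(\omega_t,p_t)$ is autonomous. Each $z_t$ is uniform and independent of the whole path of $(\omega,p)$. Write $F_t=F(q_t)$ and $Z_t=\int_0^tv_s\,ds$.

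The linear response of the mean force is described by the convolution operators
$$\mathcal K_t\beta(z)=\mathbf E\big[F_t\,v_0\,\beta(z-Z_t)\big].$$
Their Fourier multipliers are
$$\kappa_k(t)=\mathbf E\big[F_t\,v_0\,e^{-ikZ_t}\big],\qquad k\in R^{-1}\mathbb Z .$$
They are real, by the symmetry $(\omega,p)\mapsto(-\omega,-p)$. An integration by parts gives $\mathbf EF_t^2=\mathbf E\,\partial_z^2V\le4/5$, so $|\kappa_k|\le1$. A hat denotes the Laplace transform in time.

### 6.1 The dispersion relation

**Proposition 7.** *If $R$ is large enough and $\gamma$ is small enough, there are $k\in R^{-1}\mathbb Z$ and $\lambda$ with $\operatorname{Re}\lambda>0$ such that $\hat\kappa_k(\lambda)=1$.*

*Proof.* **Step 1: the harmonic frictionless limit.** As $R\to\infty$ and $\gamma\to0$, the stationary process $(\omega,p)$ converges in law on bounded time intervals to a Gaussian process. In the limit, $\ddot\omega=-\omega$, the quantity $v+2w$ is conserved, and $F=-\dot v$. Since $v=(v+2w)/5-2\dot\omega/5$, the velocity autocorrelation is
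$$C(t)=\tfrac15+\tfrac45\cos t .$$
For centered jointly Gaussian variables,
$$\mathbf E[XYe^{-ikZ}]=\big(\mathbf E[XY]-k^2\,\mathbf E[XZ]\,\mathbf E[YZ]\big)e^{-k^2\mathbf E[Z^2]/2}.$$
Here
$$\mathbf E[F_tv_0]=-C'(t),\qquad\mathbf E[F_tZ_t]=1-C(t),\qquad\mathbf E[v_0Z_t]=\int_0^tC=\tfrac12\tfrac{d}{dt}\mathbf E[Z_t^2].$$
The limiting multiplier is therefore $G_k'$, where
$$G_k(t)=(1-C(t))\,e^{-k^2\mathbf E[Z_t^2]/2}=\tfrac45(1-\cos t)\,e^{-\frac45k^2(1-\cos t)}\,e^{-k^2t^2/10}.$$
For $k>0$, its Laplace transform $M_k(\lambda)=\lambda\hat G_k(\lambda)$ is an entire function.

**Step 2: a root for small $k$.** Write $G_k(t)=e^{-k^2t^2/10}\sum_{j\in\mathbb Z}c_je^{ijt}$. The coefficients are real. As $k\to0$, they converge in $\ell^1$ to $c_0=4/5$, $c_{\pm1}=-2/5$, and $c_j=0$ otherwise.

Let $\Omega_0=1/\sqrt5<1/2$. For a small $\eta\in(0,1/20)$, consider the square
$$\mathcal S=\{0\le\operatorname{Re}\lambda\le\eta,\ |\operatorname{Im}\lambda-\Omega_0|\le\eta\}.$$
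For $\operatorname{Re}\mu\ge0$ and $\mu\neq0$, two integrations by parts give
$$\int_0^\infty e^{-\mu t-k^2t^2/10}dt=\frac1\mu+O\Big(\frac k{|\mu|^2}\Big).$$
Apply this with $\mu=\lambda-ij$. Uniformly on $\mathcal S$,
$$M_k(\lambda)\underset{k\to0}\longrightarrow M_0(\lambda)=\frac{4}{5(1+\lambda^2)}.$$
Moreover, for real $x,x'$,
$$M_0(i\Omega_0+x+ix')-1=\tfrac52\Omega_0(x'-ix)+O(x^2+x'^2).$$
Fix $\eta$ small, and then take $k$ small. Then $\operatorname{Re}(M_k-1)$ is positive on the top side of $\mathcal S$ and negative on the bottom side, and $\operatorname{Im}M_k<0$ on the right side.

On the left side, $\lambda=i\Omega$, and since $G_k$ is even,
$$\operatorname{Im}M_k(i\Omega)=\frac{\Omega\sqrt{10\pi}}{2k}\sum_{j\in\mathbb Z}c_j\exp\Big(-\frac{5(\Omega-j)^2}{2k^2}\Big).$$
As $0<\Omega\le\Omega_0+\eta<1/2$, the term $j=0$ dominates for small $k$, so this is positive. By the Poincaré–Miranda theorem, $M_k-1$ vanishes somewhere in $\mathcal S$. The zero is not on the left side, so it has positive real part.

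**Step 3: back to (5).** Fix such a $k$, and choose $k_R\in R^{-1}\mathbb Z$ with $k_R\to k$. The variables $F_tv_0$ are bounded in $L^{3/2}$, so $\kappa_{k_R}(t)\to G_k'(t)$ for every $t$ as $(R,\gamma)\to(\infty,0)$. Since $|\kappa_{k_R}|\le1$, the transforms $\hat\kappa_{k_R}$ converge to $M_k$ locally uniformly on $\{\operatorname{Re}\lambda>0\}$. Hurwitz's theorem concludes. ∎

### 6.2 The non-linear instability

Fix $R$ and $\gamma$ as in Proposition 7. From now on, constants may depend on them. Let $\beta$ be smooth with $\|\beta\|_\infty\le1$. Start the ABF process from
$$\nu_0=\exp\big(\delta\beta(z)v-\delta^2\beta(z)^2/2\big)\,\nu_\infty ,$$
which shifts the velocity $v$ by $\delta\beta(z)$. Then $\mathcal H(\nu_0|\nu_\infty)\le\delta^2/2$ and $\mathcal J(\nu_0)=0$. Set
$$\Sigma_t=\delta+\int_0^t\|b_s\|_\infty ds+\Big(\int_0^t\|b_s\|_\infty^2ds\Big)^{1/2}.$$

**Lemma 8.** *As long as $\Sigma_t\le1/2$, the law of $z_t$ has density $1+O(\Sigma_t)$ with respect to the uniform measure, and*
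$$b_t=\delta\,\mathcal K_t\beta+\int_0^t\mathcal K_{t-s}b_s\,ds+E_t,\qquad\|E_t\|_\infty\le C\Sigma_t^2.\tag{14}$$
*The constants do not depend on $t$, $\delta$ or $\beta$.*

*Proof.* On $[0,t]$, the law of the ABF process has density $e^N$ with respect to the stationary law, where
$$N=\delta\beta(z_0)v_0-\frac{\delta^2\beta(z_0)^2}2+\frac1{\sqrt{2\gamma}}\int_0^tb_s(z_s)\,dW^v_s-\frac1{4\gamma}\int_0^tb_s(z_s)^2ds .$$
Under the stationary law, $(q_{t-s},-p_{t-s})_{s\le t}$ solves the same equation, driven by a Brownian motion $\widetilde W$ independent of $(q_t,p_t)$. We claim that
$$\frac1{\sqrt{2\gamma}}\int_0^tb_s(z_s)\,dW^v_s=\frac1{\sqrt{2\gamma}}\int_0^tb_{t-s}(z_{t-s})\,d\widetilde W^v_s+\int_0^tb_s(z_s)v_s\,ds .$$
For smooth $b$, the integrand has finite variation. The identity then follows by writing $\sqrt{2\gamma}\,dW^v=dv+(F+\gamma v)ds$ in both time directions. It extends to bounded measurable $b$ by density in $L^2$.

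Conditionally on $z_t$, each $v_s$ is standard Gaussian, and the backward stochastic integral has quadratic variation at most $\Sigma_t^2$. Jensen's and Hölder's inequalities give $\mathbf E[e^{|N|/\Sigma_t}|z_t]\le C$. Consequently
$$\mathbf E[e^N|z_t]=1+O(\Sigma_t),\qquad \mathbf E[e^N|z_t]\ge e^{-C\Sigma_t},\qquad\mathbf E\big[|e^N-1-N|\,\big|\,z_t\big]\le C\Sigma_t^2 .$$

Now $b_t(z_t)=\mathbf E[F_te^N|z_t]/\mathbf E[e^N|z_t]$. We have $\mathbf E[F_t|z_t]=0$, and the backward integral is centered given $(q_t,p_t)$. The numerator thus equals
$$\mathbf E\Big[F_t\Big(\delta\beta(z_0)v_0+\int_0^tb_s(z_s)v_s\,ds\Big)\,\Big|\,z_t\Big]+O(\Sigma_t^2).$$
The main term is the linear part of (14), and it is $O(\Sigma_t)$. Dividing by the denominator gives the result. ∎

*Proof of Theorem 3.* **Step 1: growth of the resolvent.** Let $\mathcal R$ solve $\mathcal R=\mathcal K+\mathcal K*\mathcal R$, where $*$ is convolution in time. Its multipliers $a_k$ solve $a_k=\kappa_k+\kappa_k*a_k$. Set
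$$\bar a(t)=\sup_k|a_k(t)|\le e^t,\qquad\lambda_*=\limsup_{t\to\infty}t^{-1}\ln\bar a(t).$$
Let $(k,\lambda)$ be given by Proposition 7. If $\lambda_*<\operatorname{Re}\lambda$, then $\hat a_k(\lambda)$ is finite and satisfies $\hat a_k(\lambda)=1+\hat a_k(\lambda)$, which is impossible. Hence $\lambda_*>0$.

We also need a bound in $L^\infty$. Put $\tau=\min(t,1)$ and condition on the trajectory up to time $t-\tau$. If the bounded force is removed on $[t-\tau,t]$, then $Z_t$ is conditionally Gaussian with variance of order $\tau^3$. Girsanov's theorem and the Cauchy–Schwarz inequality give
$$\|\mathcal K_t\beta\|_\infty\le C\min(t,1)^{-3/4}\|\beta\|_{L^2}.$$
Moreover, $\mathcal K_t$ is bounded on $L^\infty$ uniformly in $t$, and $\mathcal R_s$ has norm $\bar a(s)$ on $L^2$. The resolvent equation therefore yields, for every $\lambda'>\lambda_*$,
$$\|\mathcal R_t\|_{L^\infty\to L^\infty}\le Ce^{\lambda't}.\tag{15}$$
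Fix $\theta$ and $\lambda'$ with $\theta<\lambda_*<\lambda'<2\theta$.

**Step 2: choice of the perturbation.** The function $\bar a(t)e^{-\theta t}$ is locally bounded but unbounded. So there are times $T$ for which $\bar a(T)e^{-\theta T}$ is arbitrarily large, in particular at least $1$, and
$$\bar a(s)e^{-\theta s}\le2\,\bar a(T)e^{-\theta T}\qquad\text{for all }s\le T .$$
For such a $T$, choose $k$ with $|a_k(T)|\ge\bar a(T)/2$. Let $\epsilon>0$ be small, independent of $T$, and put
$$\beta(z)=\cos(kz),\qquad\delta=\epsilon/\bar a(T),\qquad\eta_s=\epsilon\,e^{-\theta(T-s)} .$$
Then $\delta$ is arbitrarily small. For $s\le T$, we have $\delta\le\eta_s$ and $\delta|a_k(s)|\le2\eta_s$.

**Step 3: bootstrap.** Solving (14) gives
$$b_s=\delta a_k(s)\beta+E_s+(\mathcal R*E)_s .$$
Let $C_1=2+3/\theta+3/\sqrt{2\theta}$, and suppose that $\Sigma_s\le C_1\eta_s$ on an interval $[0,t]\subset[0,T]$. By (14), (15) and $\lambda'<2\theta$, on this interval
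$$\|b_s-\delta a_k(s)\beta\|_\infty\le C\eta_s^2,\tag{16}$$
with $C$ independent of $T$ and $\epsilon$. For $\epsilon$ small, it follows that $\|b_s\|_\infty\le3\eta_s$, and hence that $\Sigma_s\le(C_1-1)\eta_s$. Since $\Sigma$ is continuous and $\Sigma_0=\delta\le\eta_0$, (16) holds on all of $[0,T]$.

At time $T$, we have $\delta|a_k(T)|\ge\epsilon/2$, and the density of $z_T$ is $1+O(\epsilon)$. So, for $\epsilon$ small,
$$\Big|\int F\beta\,d\nu_T\Big|=\Big|\int b_T\beta\,d\nu_T\Big|\ge\frac\epsilon4-C\epsilon^2\ge\frac\epsilon8 .$$
The function $F\beta$ is bounded by $R$ and has mean zero under $\nu_\infty$. Both $\mathrm{TV}(\nu_T,\nu_\infty)$ and $\int|b_T|\,d\nu_T$ are thus bounded below by a positive constant independent of $T$, and hence of $\delta$. ∎

## Appendix A. Well-posedness

Write $d_H^2(\nu,\nu')=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$. Recall that $d_H^2\le\mathcal H$, that $d_H$ decreases under taking marginals, and that it is a complete metric inducing the topology of total variation.

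**Lemma 9.** *Let $|\Phi|\le M$, and let $B,B'$ be versions, bounded by $M$, of the conditional expectations of $\Phi$ given $\Xi$ under $\nu$ and $\nu'$. Then*
$$\int|B-B'|^2d\nu\le36M^2d_H^2(\nu,\nu').$$

*Proof.* Let $\varphi^2$ and $\varphi'^2$ be the densities of $\nu$ and $\nu'$ with respect to $(\nu+\nu')/2$. Let $\langle\cdot\rangle$ denote conditional expectation given $\Xi$ under that measure. Put $a^2=\langle\varphi^2\rangle$ and $d^2=\langle(\varphi-\varphi')^2\rangle$. Since $\langle(\Phi-B')\varphi'^2\rangle=0$, the Cauchy–Schwarz inequality gives
$$|B-B'|\,a^2=\big|\langle(\Phi-B')(\varphi^2-\varphi'^2)\rangle\big|\le2M(2a+d)\,d .$$
If $d\le a$, then $|B-B'|\,a\le6Md$. If $d>a$, then $|B-B'|\,a\le2Md$ trivially. Square and integrate. ∎

*Proof of Proposition 1.* For a path law $P$, let $B^P$ be the right-hand side of (2) under $P$. We take a version that is jointly measurable and bounded by $M=\|\nabla_zV\|_\infty$. Let $\Gamma(P)$ be the law of (1) with bias $B^P$.

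Set $P^{j+1}=\Gamma(P^j)$, and let $d_j(t)$ be the $d_H$-distance between $P^j$ and $P^{j+1}$ on $[0,t]$. By Girsanov's theorem and Lemma 9, for $j\ge1$,
$$d_j(t)^2\le\frac1{4\gamma}\int_0^t\mathbb E_{P^j}\big|B^{P^j}_s-B_s^{P^{j-1}}\big|^2ds\le\frac{9M^2}\gamma\int_0^td_{j-1}(s)^2ds .$$
Thus $\sum_jd_j(t)<\infty$, and $P^j$ converges in total variation to some $P$ on every bounded time interval.

By Lemma 9, $B^{P^j}\to B^P$ in $L^2(ds\,dP)$. The biases are uniformly bounded, so Girsanov's theorem gives $\mathcal H(P^{j+1}|\Gamma(P))\to0$. Hence $P=\Gamma(P)$. The same integral inequality applied to two solutions, together with Grönwall's lemma, gives uniqueness. ∎
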